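\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\tA}{\mathsf{A}}
\newcommand{\tB}{\mathsf{B}}
\newcommand{\tC}{\mathsf{C}}
\newcommand{\tD}{\mathsf{D}}
\newcommand{\tE}{\mathsf{E}}
\newcommand{\tF}{\mathsf{F}}
\newcommand{\tG}{\mathsf{G}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
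\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{case}{Case}

\title[Degenerations for Flag Varieties]{Unobstructed Stanley-Reisner Degenerations for Flag Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be the Cox ring of a flag variety $G/P$. We determine, in every characteristic, when $A$ degenerates to the Stanley-Reisner ring of an unobstructed sphere joined with a simplex. This happens exactly when the normal module of $A$ is Cohen-Macaulay, and the list includes the dual quotient bundle on every Grassmannian and every spinor variety. We also classify the rigid rings $A$, in characteristic zero or for $G$ simply laced, and obtain sharp vanishing results for higher cotangent cohomology.
\end{abstract}
\maketitle

\section{Introduction}
Let $X=G/P$ be a flag variety of a simple algebraic group, let $A$ be its Cox ring, and let $J$ be the ideal of relations among the Pl\"ucker coordinates. A simplicial complex is \emph{unobstructed} if its Stanley-Reisner ring has $T^2=0$. For $X=G(2,n)$, some initial ideal of $J$ is the Stanley-Reisner ideal of a sphere joined with a simplex, and by \cite[Theorem 5.6]{CI14} this sphere is unobstructed. The same paper treats the ten-dimensional spinor variety and $LG(3,6)$. In \cite[Theorem 3.1]{IT}, Ilten and Turo find such an initial ideal for the dual quotient bundle $\Q^*$ on $G(2,n)$, whose coordinate ring is the Cox ring of $Fl(2,n-1;n)$. They prove that this ring is rigid for $n>5$, and remark that they see no similar construction for larger spinor varieties. Further unobstructed spheres come from cluster algebras of finite type \cite{INT}.

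Our first main result (Theorem \ref{thm:1}) decides the existence of such a degeneration for every $G/P$, in every characteristic. One exists if and only if $G$ has type $\tC$, or each fundamental weight defining $P$ is either minuscule or a short root of a non-simply laced system. This covers all flag varieties of type $\tA$, hence $\Q^*$ on every $G(k,n)$, as well as all spinor varieties. In all other cases, for instance for the Grassmannian of isotropic planes in a quadratic space of dimension at least seven, $A$ has no graded flat degeneration to an unobstructed Gorenstein Stanley-Reisner ring.

The construction passes through toric degenerations, most of which go back to \cite{GL,Kim}, and then applies the triangulations of flow polytopes from \cite{DKK,vB}. In type $\tA$, spheres of this kind are the noncrossing complexes of \cite{PPS,SSW,McC}. The converse rests on a different idea, developed in \S\ref{sec:normal}. The normal module deforms flatly along an unobstructed degeneration, and its local cohomology satisfies a degree bound on any Gorenstein Stanley-Reisner ring. A twisted one-form on $X$ violates this bound.

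Our second main result (Theorem \ref{thm:2}) lists the flag varieties with rigid Cox ring, when the characteristic is zero or $G$ is simply laced. It extends \cite[Theorem 5.1]{IT} and the theorem of Svanes on Grassmannians \cite{Sva}. In characteristic zero, the case of Picard rank one can also be extracted from \cite[Theorem B]{MS}.

The normal module controls higher cotangent cohomology as well, whose vanishing is asked for in \cite[Remark 6.7]{IT}. For Grassmannians in characteristic zero this is the subject of \cite{CI16}. For $\Q^*$ on $G(2,n)$, Ilten, Meazzini and Petracci \cite[\S 9]{IMP} recently reached $T^3$ by semicontinuity. We show that for $\Q^*$ on $G(k,n)$ the modules $T^i$ vanish for $2\leq i\leq k(n-k-1)$, and in characteristic zero we find the first non-zero one when $2\leq k\leq n-3$ and $n\geq 7$, see Corollary \ref{cor:sharp}. In \S\ref{sec:geom} we apply this to complete intersections.

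\section{Preliminaries}
\subsection{Stanley-Reisner rings and cotangent cohomology}
We work over an algebraically closed field $\KK$ of any characteristic. Write a standard graded algebra as $A=S/J$ with $S=\Sym A_1$. Its \emph{normal module} is $N_A=\Hom_S(J,A)$. If $M_A$ is the image of $\Der(S,A)$ in $N_A$, then $T^1(A)=N_A/M_A$. We call $A$ \emph{rigid} if $T^1(A)=0$. Adjoining a variable $z$ to $A$ tensors $N_A$ and each $T^i(A)$, $i\geq 1$, with $\KK[z]$. We say that $A$ \emph{degenerates} to $\bar A$ if some flat graded algebra over a discrete valuation ring has special fiber $\bar A$, and generic fiber isomorphic to $A$ after extending scalars. Passing to an initial ideal is an example.

For a simplicial complex $\K$, let $I_\K$ and $A_\K$ be its Stanley-Reisner ideal and ring. We write $\Delta$ for a simplex, $\Delta_m$ for one of dimension $m$, and $*$ for the join. Spheres are piecewise linear, and $\{\emptyset\}$ is the sphere of dimension $-1$. The ring $A_\K$ is Gorenstein if and only if $\K$ is the join of a $\KK$-homology sphere and a possibly empty simplex \cite[II.5]{Sta}. A complex is \emph{flag} if its minimal non-faces have two elements. For such a \emph{non-edge} $b=\{u,v\}$, set $L_b=\lk(u,\K)\cap\lk(v,\K)$.

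\begin{thm}[{\cite{AC04}, \cite[\S 4]{AC10}, \cite[Proposition 4.3]{CI14}}]\label{thm:ac}
Let $\K$ be a flag sphere. Then $T^1(A_\K)$ and $T^2(A_\K)$ vanish outside the multidegrees $\mathbf a-e_u-e_v$, where $b=\{u,v\}$ is a non-edge and $\mathbf a\geq 0$ has support $a\in L_b$. In such a degree, with $m=\dim\lk(a,\K)$:
\begin{enumerate}[(i)]
\item $T^1$ is non-zero if and only if $\lk(a,L_b)$ is an $(m-1)$-sphere. It is then spanned by the map sending $x_ux_v$ to $x^{\mathbf a}$ and the other generators of $I_\K$ to zero.
\item $T^2$ vanishes if $\widetilde H_{m-2}(\lk(a,L_b),\KK)=0$.
\end{enumerate}
\end{thm}

\subsection{Networks and related complexes}\label{sec:networks}
A \emph{network} is a finite acyclic directed graph $\Gamma$ in which each \emph{inner} vertex (neither a source nor a sink) has two incoming and two outgoing edges, and no two edges join the same pair of inner vertices. A \emph{route} is a directed path from a source to a sink. A \emph{flow} is a real function on the edges which is conserved at inner vertices; we identify routes with their indicator flows. The toric ideal $J_\Gamma\subset\KK[x_\tau]$ consists of the relations among the monomials $\prod_{e\in\tau}t_e$, where $\tau$ ranges over the routes.

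Sharing an inner head and sharing an inner tail define two matchings on the set of edges, and the union of two matchings is bipartite. We may thus fix signs $\epsilon(e)=\pm1$ so that each inner vertex has one incoming and one outgoing edge of each sign. This is an ample framing in the sense of \cite{vB}. Two routes \emph{conflict} if they share a subpath, possibly a single vertex, which one enters positively and leaves negatively, while the other enters negatively and leaves positively.

By \cite{DKK}, the sets of pairwise non-conflicting routes form a regular unimodular triangulation of the convex hull of all routes. In particular, each non-negative flow $f$ is uniquely a sum $\sum c_\tau(f)\tau$ with $c_\tau(f)\geq 0$ whose support has no conflicts. Routes of constant sign are called \emph{exceptional}. They partition the edges and conflict with no route. The triangulation is therefore $\K_\Gamma*\Delta$, where $\K_\Gamma$ is a flag complex on the non-exceptional routes. By \cite[Corollary 8.9]{Stu}, $I_{\K_\Gamma*\Delta}$ is the initial ideal of $J_\Gamma$ for some term order $\prec_\Gamma$.

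Let $r$ be the number of inner vertices. For a flow $f$ and an inner vertex $v$, let $g_v(f)$ be the value of $f$ on the positive edge entering $v$ minus its value on the positive edge leaving $v$. This defines a linear map $g$ to $\RR^r$. The fan below is the $\mathbf g$-vector fan studied in \cite{vB,Ber}, and the flow decomposition in the proof is a version of those in \cite{DKK,Ber}.

\begin{lemma}\label{lemma:fan}
Under $g$, the faces of $\K_\Gamma$ span a complete simplicial fan in $\RR^r$, so $\K_\Gamma$ is a sphere. Moreover:
\begin{enumerate}[(a)]
\item the closed star of each ray is convex;
\item each cone of codimension two lies in at most five cones of codimension one.
\end{enumerate}
\end{lemma}
\begin{proof}
The kernel of $g$ is spanned by the exceptional routes. The route which is positive up to $v$ and negative afterwards maps to the $v$th basis vector, so $g$ is onto. Any flow becomes non-negative after adding exceptional routes. The first claim thus follows from the unique decomposition of flows.

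We next compute $c_\tau$. Given $f\geq0$, attach to an edge $e$ the interval $(0,f(e))$ if it is positive, and $(-f(e),0)$ if it is negative. At an inner vertex $v$, the translation $h\mapsto h-g_v$ identifies the union of the incoming intervals with the union of the outgoing ones, up to finitely many points. Almost every starting point hence traces out a route. Translations preserve order, so no two of these routes conflict. Therefore $c_\tau(f)$ is the measure of the set of points tracing out $\tau$.

Let $\tau=(e_0,v_1,e_1,\ldots,v_k,e_k)$ be non-exceptional, and set $s_j=g_{v_1}+\cdots+g_{v_j}$. A point $h$ traces out $\tau$ if and only if $h-s_j$ has sign $\epsilon(e_j)$ for all $j$. Indeed, if the sign changes at $v_j$, these conditions give $|h-s_{j-1}|<|g_{v_j}|\leq f(e_{j-1})$, and membership in the intervals propagates from there in both directions. We obtain
\[
c_\tau=\max(0,\psi_\tau),\qquad \psi_\tau=\min_{\epsilon(e_j)<0}s_j-\max_{\epsilon(e_i)>0}s_i.
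\]
The open star of $\tau$ is $\{\psi_\tau>0\}$ and $\psi_\tau$ is concave. This proves (a).

For a directed path $\pi$ of inner vertices, let $\chi_\pi$ be the sum of the $g_v$ over $v\in\pi$. For an edge $e$ of $\pi$, let $\chi_{\pi,e}$ be the sum over the vertices of $\pi$ preceding $e$. Let $w$ be a cone of codimension one and $w\cup\{\tau\}$ a maximal cone. On the latter, $\psi_\tau=c_\tau$ is linear, so it agrees with a single form $s_j-s_i$. It vanishes on $w$. Taking for $\pi$ the part of $\tau$ between $e_i$ and $e_j$, we find that $w$ lies in
\[
D(\pi)=\{\chi_\pi=0\ \text{and}\ \epsilon(e)\chi_{\pi,e}\leq 0\ \text{for all edges $e$ of $\pi$}\}.
\]
The form $\chi_\pi$ determines $\pi$, because $\Gamma$ is acyclic and has no parallel inner edges.

Now let $a$ have codimension two. The linear forms vanishing on $a$ form a plane, which projects isomorphically onto some two coordinates. It therefore contains at most three non-zero forms with coefficients in $\{0,1\}$, and if it contains three, one is the sum of the others. So if (b) fails, there are paths with $\chi_{\pi_3}=\chi_{\pi_1}+\chi_{\pi_2}$ such that each $D(\pi_l)$ contains two cones on opposite sides of $a$. A relative interior point of $a$ then satisfies all inequalities defining $D(\pi_l)$ strictly. Using this point, we recover $\pi_l$ from its first vertex: leave each vertex by the edge whose sign is opposite to the running sum of the $g_v$, and stop when this sum is zero. But the first vertex of $\pi_3$ is the first vertex of $\pi_1$ or $\pi_2$, a contradiction.
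\end{proof}

\begin{prop}\label{prop:unobstructed}
The sphere $\K_\Gamma$ is unobstructed.
\end{prop}
\begin{proof}
Let $b=\{u,v\}$, $a$ and $m$ be as in Theorem \ref{thm:ac}. The support $|L_b|\subset\RR^r$ is the intersection of the closed stars of $u$ and $v$, so it is convex. Its image modulo the span of $a$ is the support of $\lk(a,L_b)$, which is therefore contractible or a sphere. Suppose it is an $(m-2)$-sphere. A maximal face of $L_b$ containing $a$ then has codimension two. Its link in $\K_\Gamma$ is a polygon in which $u$ and $v$ are not adjacent and have no common neighbor. This polygon has at least six vertices, contradicting Lemma \ref{lemma:fan}.
\end{proof}

\subsection{Cox rings of flag varieties}\label{sec:cox}
Let $G$ be simple and simply connected, with simple roots $\alpha_i$ and fundamental weights $\omega_i$ in Bourbaki's numbering. For a weight $\lambda=\sum\lambda_i\omega_i$, let $L_\lambda$ be the associated line bundle, which has sections when $\lambda$ is dominant. A non-empty set $\Sigma$ of \emph{marked} nodes of the Dynkin diagram gives a flag variety $X=G/P_\Sigma$ with Cox ring
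\[
A=\bigoplus_{\lambda\in\sum_{i\in\Sigma}\ZZ\omega_i}H^0(X,L_\lambda).
\]
We denote marked diagrams by symbols such as $\tD_n\{1,n\}$, and give each $\omega_i$ degree one. The ring $A$ is standard graded, defined by quadrics, and Cohen-Macaulay \cite{KR}. It is factorial, hence Gorenstein. The \emph{multicone} $Y=\spec A\subset A_1^*$ is the closure of the orbit $U$ of the sum of the highest weight vectors, and $U\to X$ is a torus bundle.

The coordinate ring of $\Q^*\subset G(k,n)\times\Aff^n$, where $1\leq k\leq n-2$, is the Cox ring of $\tA_{n-1}\{k,n-1\}$. Indeed, both describe pairs of a decomposable $k$-vector and a linear form annihilating it. We denote this ring by $A(k,n)$.

A \emph{piece} of a marked diagram is a connected component, containing a marked node, of what remains after deleting a possibly empty subset $\Sigma'\subset\Sigma$. The fiber of $X\to G/P_{\Sigma'}$ is the product of the flag varieties of these pieces. This map is trivial over the big cell $C\subset G/P_{\Sigma'}$, which is defined by the non-vanishing of extremal Pl\"ucker coordinates $p_j$, $j\in\Sigma'$. Hence
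\begin{equation}\label{eqn:local}
A[p_j^{-1}\mid j\in\Sigma']\cong\KK[C][p_j^{\pm1}\mid j\in\Sigma']\otimes\bigotimes A',
\end{equation}
where $A'$ ranges over the Cox rings of the pieces. Thus a transversal slice to any orbit in $Y$ is a product of multicones of pieces. A multicone has dimension at least three unless it is $\Aff^2$. It follows that $Y\setminus U$ has codimension at least two, and that $Y$ is smooth in codimension two.

On $G/B$, the bundle $L_\mu$ has no higher cohomology if all $\mu_j\geq-1$. We will also use \emph{Bott's rule}: $H^1(G/B,L_\mu)\neq0$ if and only if $s_j\cdot\mu=\mu-(\mu_j+1)\alpha_j$ is dominant for some $j$, and then $H^1(L_\mu)\cong H^0(L_{s_j\cdot\mu})$. This rule holds in characteristic zero, and in any characteristic if all $\mu_j\geq-3$. See \cite[II.4.5 and II.5.4]{Jan}.

\section{Gr\"obner Degenerations}\label{sec:groebner}

\begin{thm}\label{thm:1}
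Let $A=S/J$ be the Cox ring of $X=G/P_\Sigma$. The following are equivalent:
\begin{enumerate}
\item For some basis of $A_1$ and some term order, the initial ideal of $J$ is the Stanley-Reisner ideal of $\K*\Delta$, with $\K$ an unobstructed flag sphere.
\item $A$ degenerates to a Gorenstein Stanley-Reisner ring with $T^2=0$.
\item The normal module $N_A$ is Cohen-Macaulay.
\item $H^0(X,\Omega_X\otimes L_{\omega_i})=0$ for all $i\in\Sigma$.
\item $G$ has type $\tA$ or $\tC$, or $\Sigma$ is contained in the marked set of one of
\[
\tB_n\{1,n\},\quad \tD_n\{1,n-1,n\},\quad \tE_6\{1,6\},\quad \tE_7\{7\},\quad \tF_4\{4\},\quad \tG_2\{1\}.
\]
\end{enumerate}
\end{thm}

We first record the consequence for dual quotient bundles.

\begin{cor}
For $1\leq k\leq n-2$, the ideal of $\Q^*$ on $G(k,n)$ has as an initial ideal the Stanley-Reisner ideal of $\K*\Delta_{2n-k-2}$, where $\K$ is an unobstructed flag sphere of dimension $(k-1)(n-k-1)$.
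\end{cor}
\begin{proof}
The anticanonical weight is $(n-1)\omega_k+(n-k)\omega_{n-1}$. Comparing $a$-invariants, the simplex has $2n-k-1$ vertices. Now use $\dim A(k,n)=(k+1)(n-k)+1$.
\end{proof}

In this section we show that (5) implies (1), with $\K=\K_\Gamma$ for a network $\Gamma$. The other implications are proved in \S\ref{sec:normal}. We use the following form of the SAGBI criterion, cf.~\cite[Chapter 11]{Stu}.

\begin{lemma}\label{lemma:sagbi}
Let $p_\tau$ be a basis of $A_1$ indexed by the routes of a network $\Gamma$. Let $\phi$ be a homomorphism from $A$ to a field of rational functions such that each $\phi(p_\tau)$ is a Laurent polynomial, with leading monomial $m_\tau$ for a fixed multiplicative total order. Suppose that $J_\Gamma$ is the ideal of relations among the $m_\tau$, and that there are at least $\dim A_2$ distinct products $m_\sigma m_\tau$. Then $I_{\K_\Gamma*\Delta}$ is an initial ideal of $J$.
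\end{lemma}
\begin{proof}
Order the monomials of $S$ by degree, then by their images under $x_\tau\mapsto m_\tau$, then by $\prec_\Gamma$. The monomials outside $I_{\K_\Gamma*\Delta}$ have distinct images, so they are linearly independent in $A$. The quadratic ones therefore form a basis of $A_2$. Expand a generator $x_\sigma x_\tau$ of $I_{\K_\Gamma*\Delta}$ in this basis. Applying $\phi$ shows that each monomial occurring has image at most $m_\sigma m_\tau$. If equality holds, the monomial is the normal form of $x_\sigma x_\tau$ modulo $J_\Gamma$, so it is smaller under $\prec_\Gamma$. Hence the initial ideal of $J$ contains $I_{\K_\Gamma*\Delta}$, and linear independence gives equality.
\end{proof}

\begin{proof}[Proof that (5) implies (1)]
The diagrams $\tB_n\{1\}$, $\tD_n\{1\}$ and $\tG_2\{1\}$ give smooth quadrics. Here we may take $\K=S^0$, the sphere of a network with one inner vertex. We split the rest into five cases.

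\begin{case} Type $\tA_{n-1}$.
The Pl\"ucker coordinates $p_\tau$ are indexed by the subsets $\tau=\{i_1<\cdots<i_k\}$ of $\{1,\ldots,n\}$ with $k\in\Sigma$. Let $\phi(p_\tau)$ be the minor of a generic matrix $(z_{aj})$ in the first $k$ rows and the columns $\tau$. For the lexicographic order reading along rows, $m_\tau=z_{1i_1}\cdots z_{ki_k}$. The semistandard tableaux with two such columns give $\dim A_2$ distinct products.

Encode $\tau$ as a lattice path from $(0,0)$ whose $i$th step goes east if $i\in\tau$ and north otherwise. These paths are the routes in the union of the grids $[0,k]\times[0,n-k]$, $k\in\Sigma$. The monomial $m_\tau$ records the east steps, and a flow is determined by its values on east edges. So the $m_\tau$ satisfy the same relations as the routes. These relations do not change if we contract an edge which is the only one entering, or the only one leaving, an inner vertex. Contract both axes to the source. Any other vertex with one outgoing edge lies on a straight segment of such vertices ending at a sink; contract these segments. The result is a network, and Lemma \ref{lemma:sagbi} applies.
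\end{case}

\begin{case} Type $\tC_n$.
Use the symplectic form $\sum_c e_{2c-1}^*\wedge e_{2c}^*$. We build an $n\times2n$ matrix whose rows span an isotropic subspace. Let $z_{aj}$ be an indeterminate for $j\geq2a-1$. For $b<a$ set $z_{a,2b-1}=0$ and, by descending induction on $b$,
\[
z_{a,2b}=-z_{b,2b-1}^{-1}\sum_{c>b}(z_{b,2c-1}z_{a,2c}-z_{b,2c}z_{a,2c-1}).
\]
This makes rows $a$ and $b$ orthogonal, so taking minors defines $\phi$. Give the indeterminates in columns $2c-1$ and $2c$ weight $-c$. By the same induction, all terms of $z_{a,2b}$ have weight less than $-b$ when $b<a$. Order monomials by weight and then lexicographically. If $\tau$ satisfies $i_a\geq2a-1$ for all $a$, we again get $m_\tau=z_{1i_1}\cdots z_{ki_k}$. The semistandard tableaux with such columns are King's symplectic tableaux, which count the dimensions of the spaces $H^0(X,L_\lambda)$ \cite{King}. So these $p_\tau$ form a basis of $A_1$ and give enough products.

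The corresponding paths are the routes in the part $\{(a,b)\mid b\geq a-1\}$ of the grid for $\tA_{2n-1}$. Each vertex $(a,a-1)$ has one incoming and one outgoing edge, which we merge. The contractions of Case 1 now yield a network.
\end{case}

\begin{case} $\tD_n\{n\}$, $\tE_6\{1\}$ and $\tE_7\{7\}$.
Call $\mcP\subset\ZZ^2$ a \emph{strip} if its consecutive rows are intervals $[a_i,b_i]$ with $a_i\leq a_{i+1}\leq b_i\leq b_{i+1}$. Give it the product order and adjoin a new minimum and maximum. The Hasse diagram is a plane graph whose bounded faces are unit squares. Its dual graph, with the left and right unbounded regions as source and sink, is a network $\Gamma$. The routes of $\Gamma$ are the boundaries of the order ideals $\tau$ of $\mcP$. Taking differences along cover relations identifies $J_\Gamma$ with the ideal of relations among the monomials $t_0\prod_{q\in\tau}t_q$, cf.~\cite[Theorem 3.14]{MMS}.

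In the present case $V=A_1^*$ is minuscule. Its minuscule poset $\mcP$ is a strip \cite{Pro}, with rows
\begin{align*}
\tD_n:&\quad[1,n-1],[2,n-1],\ldots,[n-1,n-1];\\
\tE_6:&\quad[1,5],[3,5],[4,6],[4,8];\\
\tE_7:&\quad[1,6],[4,6],[5,7],[5,9],[5,9],[8,9],[9,9],[9,9],[9,9].
\end{align*}
We recall the following from \cite{Gre}. The elements of $\mcP$ are colored by simple roots, and elements of equal color are comparable. The space $V$ has a basis $v_\tau$ indexed by order ideals. The lowering operator of a simple root sends $v_\tau$ to $\pm v_{\tau\cup\{q\}}$ if $\tau$ can be enlarged by an element $q$ of that color, and to zero otherwise.

Choose a linear extension $q_1,\ldots,q_d$ of $\mcP$, and let $F_j$ be the operator for the color of $q_j$. The point
\begin{equation}\label{eqn:param}
t_0(1+t_dF_d)\cdots(1+t_1F_1)v_\emptyset
\end{equation}
lies on $Y$. Let $\phi(p_\tau)$ be its $v_\tau$-coordinate. This is a signed sum of distinct square-free monomials, one of which is $m_\tau=t_0\prod_{q_j\in\tau}t_j$. We claim that $m_\tau$ is lexicographically largest. A larger term would agree with it in $t_1,\ldots,t_{j-1}$ and contain $t_j$, for some $q_j\notin\tau$. Then $F_j$ adds an element $q_l\in\tau$ with $l>j$ and the color of $q_j$. But this forces $q_j<q_l$, so $q_j\in\tau$, a contradiction. By standard monomial theory \cite{Ses}, $\dim A_2$ is the number of pairs $\sigma\subseteq\tau$. These give distinct products, so Lemma \ref{lemma:sagbi} applies.
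\end{case}

\begin{case} $\tD_n\{1,n\}$.
Let $\mcP$ be the strip whose rows $0,1,\ldots,n-1$ are
\[
[4-n,2],\ [1,n-1],\ [1,n-1],\ [3,n-1],\ [4,n-1],\ \ldots,\ [n-1,n-1],
\]
and let $\star=(2,1)$ be the first element of row $2$. Rows $0$ and $1$ form the minuscule poset of the vector representation, in which we give $(0,2)$ the color $\alpha_n$. The elements $q\not\leq\star$ form the minuscule poset of $\omega_n$. The two colorings agree on the overlap $(0,2),(1,2),\ldots,(1,n-1)$. Give $\star$ a new color. Elements of equal color are still comparable. The order ideals not containing $\star$ index a basis of the vector representation, those containing $\star$ index a basis of the half-spin representation, and the lowering operators act as in Case 3. Define an operator for the new color by the same rule.

Start the linear extension with the chain of $n$ elements $q\leq\star$. The first $n$ factors in \eqref{eqn:param} produce the sum of a highest weight spinor and a vector in its maximal isotropic subspace. This is a point of $Y$, and the remaining factors lie in $G$. So $\phi$ is defined, and its leading monomials are as before.

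It remains to count in degree $\omega_1+\omega_n$, where $A$ has dimension $(2n-1)2^{n-1}$. Consider an ideal containing $\star$ and exactly $m$ elements of the overlap. For $m=0$ there is one such ideal, and it fails to contain $n$ of the $2n$ ideals without $\star$. For $m\geq1$ there are $2^{m-1}$, each failing to contain $n-1-m$ of them. As
\[
n+\sum_{m=1}^{n-1}2^{m-1}(n-1-m)=2^{n-1},
\]
there are $(2n-1)2^{n-1}$ comparable pairs in this degree, as required.
\end{case}

\begin{case} Linear sections.
Up to diagram automorphisms, the remaining multicones are linear sections of those in Cases 3 and 4:
\[
\begin{array}{l|l|l}
\text{diagram}&\text{section of}&\text{cut out by}\\ \hline
\tB_n\{n\},\ \tD_n\{n-1,n\}&\tD_{n+1}\{n+1\}&\text{no equation}\\
\tB_n\{1,n\}&\tD_{n+1}\{1,n+1\}&\text{a general form of degree $\omega_1$}\\
\tD_n\{1,n-1,n\}&\tD_{n+1}\{1,n+1\}&\text{two general forms of degree $\omega_1$}\\
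\tF_4\{4\}&\tE_6\{1\}&\text{a general linear form}\\
\tE_6\{1,6\}&\tE_7\{7\}&p_\emptyset\text{ and }p_\mcP
\end{array}
\]
Indeed, under the standard inclusions of groups the linear subspace is the sum of the relevant Weyl modules, and the sum of their highest weight vectors lies on the larger multicone. (When a minuscule representation contributes two summands, their highest weights differ by a root.) The dimensions agree, so we need only know that the section is integral. In the first four rows this follows one hyperplane at a time, because Cox rings are factorial. In the last row the section is the cone over a Richardson variety, hence irreducible, and it is reduced by the next paragraph.

The ideals $J$ of Cases 3 and 4 are torus invariant, so they are homogeneous when $x_\tau$ has weight $-|\tau|$. We may thus compare monomials of equal degree by this weight first, without changing the initial ideal. After taking linear combinations, the forms in the table then have distinct leading terms among $x_\emptyset$, $x_\mcP$ and, in the third row, $x_{\{q_1\}}$. These variables correspond to routes with a single edge, so they are vertices of $\Delta$. By Buchberger's criterion for coprime leading terms, adding the linear forms to a Gr\"obner basis of $J$ gives a Gr\"obner basis. Eliminating their leading variables only shrinks $\Delta$.\qedhere
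\end{case}
\end{proof}

\section{Normal Modules}\label{sec:normal}
We now complete the proof of Theorem \ref{thm:1}. Unobstructedness enters through the following lemma.

\begin{lemma}\label{lemma:flat}
Suppose that $A$ degenerates to $\bar A$ and $T^2(\bar A)=0$. Then for all $j$ and $m$,
\[
\dim\Ext^j_A(N_A,A)_m\leq\dim\Ext^j_{\bar A}(N_{\bar A},\bar A)_m.
\]
\end{lemma}
\begin{proof}
Let $\mathcal A$ be the family, $t$ a uniformizer, and $\mathcal S=\Sym\mathcal A_1$. Put $\mathcal N=T^1(\mathcal A/\mathcal S,\mathcal A)$ and $\mathcal T=T^2(\mathcal A/\mathcal S,\mathcal A)$. Flatness gives an exact sequence
\[
0\to\mathcal N\xrightarrow{t}\mathcal N\to N_{\bar A}\to\mathcal T\xrightarrow{t}\mathcal T\to T^2(\bar A)=0.
\]
By Nakayama's lemma in each degree, $\mathcal T=0$, so $\mathcal N/t\mathcal N=N_{\bar A}$. Hence $\Ext^j_{\mathcal A}(\mathcal N,\mathcal A)/t$ embeds in $\Ext^j_{\bar A}(N_{\bar A},\bar A)$, and the claim follows.
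\end{proof}

\begin{prop}\label{prop:bound}
Let $R$ be a Gorenstein Stanley-Reisner ring. Then $\Ext^j_R(N_R,R)_m=0$ for all $j\geq1$ and $m\leq1$.
\end{prop}
\begin{proof}
We may assume that $R=A_\K$ for a homology sphere $\K$. Let $r=\dim R$, and write $N$, $M$, $T$ for $N_R$, $M_R$, $T^1(R)$. Homology spheres are doubly Cohen-Macaulay \cite[III.3]{Sta}, that is, each $R/x_uR$ is Cohen-Macaulay of dimension $r$. In particular $x_uR$ is an intersection of minimal primes, so every derivation preserves it. Conversely, $x_u\partial_u$ is a derivation of $R$. Therefore
\[
M=\bigoplus_u(R/x_uR)\,\partial_u
\]
is maximal Cohen-Macaulay. As $N$ embeds in a free module, the associated primes of $T=N/M$ have height at most one. They are monomial primes, so $T$ embeds in the sum of its localizations $T_{x_w}$ at the faces $w$ with $r-1$ elements. If $w$ has link $\{u,v\}$, then $R_{x_w}=\KK[x_y^{\pm1}\mid y\in w][x_u,x_v]/(x_ux_v)$, and every multidegree of $T_{x_w}$ has entry $-1$ at both $u$ and $v$. Thus every multidegree of $T$ has two negative entries. By the \v Cech complex, the same holds for the local cohomology $H^i_\mfm(T)$ at the irrelevant ideal.

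Multiplication by $x_y$ is bijective on $R$ in multidegrees with positive $y$-entry. The same holds for $M$, and for $N$, since generators and syzygies of $I_\K$ have non-negative multidegrees. It therefore holds for $T$ and $H^i_\mfm(T)$. The latter module is $\mfm$-torsion, so none of its multidegrees has a positive entry. We conclude that $H^i_\mfm(T)$ lives in degrees at most $-2$. For $i<r$, it contains $H^i_\mfm(N)$. Since $R$ is its own graded canonical module, local duality gives the claim.
\end{proof}

\begin{prop}\label{prop:cm}
For any network $\Gamma$, the normal module of $R=A_{\K_\Gamma}$ is maximal Cohen-Macaulay.
\end{prop}
\begin{proof}
We keep the notation of the previous proof. By Theorem \ref{thm:ac} and the convexity of $|L_b|$, the degree $\mathbf a-e_u-e_v$ occurs in $T$ exactly when the cone $|L_b|$ has dimension $r-1$ and $a$ is an interior face. So $T$ is a direct sum over these $b$. The summand for $b$ is the ideal of interior faces in $A_{L_b}$, with degrees shifted by $-e_u-e_v$. As $L_b$ is a ball or a sphere, this ideal is the canonical module of $A_{L_b}$ \cite[\S\S 5.6--5.7]{BH}. Hence $T$ is Cohen-Macaulay of dimension $r-1$, and $H^{r-1}_\mfm(T)$ is the sum of the shifted graded duals of the $A_{L_b}$. Its socle lies in the degrees $-e_u-e_v$, and in each of these $H^{r-1}_\mfm(T)$ is one-dimensional.

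We must show that $\delta\colon H^{r-1}_\mfm(T)\to H^r_\mfm(M)$ is injective. By the above, it suffices that $\delta\neq0$ in each of the degrees $-e_u-e_v$. Choose a maximal face $w$ of $L_b$. Let $\varphi\in N_{x_w}$ send $x_ux_v$ to $1$, and $x_y$ to $0$ for $y\notin w\cup b$. View $\varphi$ as a \v Cech $(r-1)$-cochain. It gives a cocycle for $T$, since $T$ vanishes after localizing at a facet. Its coboundary is $\pm x_v^{-1}\partial_u$ on the facet $w\cup\{v\}$ and $\pm x_u^{-1}\partial_v$ on $w\cup\{u\}$. Under Hochster's isomorphism
\[
H^r_\mfm(R/x_uR)_{-e_v}\cong\widetilde H^{r-2}(\lk(v,\K_\Gamma),\KK),
\]
the $\partial_u$-component is the class of a single facet of the sphere $\lk(v,\K_\Gamma)$. This class is non-zero.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:1}]
Clearly (1) implies (2). The degenerations of \S\ref{sec:groebner}, together with Propositions \ref{prop:unobstructed} and \ref{prop:cm} and Lemma \ref{lemma:flat}, show that (5) implies $\Ext^j_A(N_A,A)=0$ for $j\geq1$. Since $A$ is Gorenstein, this is (3).

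Next assume (2) or (3). Then $\Ext^1_A(N_A,A)_1=0$, in the first case by Lemma \ref{lemma:flat} and Proposition \ref{prop:bound}. As $Y$ is smooth in codimension two, $\Ext^2_A(T^1(A),A)=0$, so $\Ext^1_A(M_A,A)_1=0$. Dualizing
\[
0\to\Der(A,A)\to\Der(S,A)\to M_A\to0,
\]
we see that every degree one element of $\Der(A,A)^*=H^0(U,\Omega_U)$ has the form $d\ell$ with $\ell\in A_1$. A section of $\Omega_X\otimes L_{\omega_i}$ pulls back to such a form, and this form kills the Euler vector field. The value of $d\ell$ on that field is $\ell$, so the section is zero. This proves (4).

Finally, suppose that (5) fails because of the node $i\in\Sigma$. We look for a positive root $\beta$ such that $\omega_i-\beta$ is dominant, and $\omega_i-\gamma$ has all coefficients at least $-1$ for every root $\gamma\geq\beta$. The first condition gives $\langle\omega_i,\beta^\vee\rangle\geq2$, so $\beta$ involves $\alpha_i$. The roots $\gamma\geq\beta$ then define a subbundle of the pullback of $\Omega_X\otimes L_{\omega_i}$ to $G/B$, filtered by the $L_{\omega_i-\gamma}$. None of these has higher cohomology and one has sections, so (4) fails.

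If $G$ is simply laced, then $\omega_i$ is not minuscule. By \cite[Corollary 2.7]{Ste}, $\omega_i-\beta$ is dominant for some positive root $\beta$. The second condition holds because $\langle\gamma,\alpha_j^\vee\rangle\leq1$ for $\gamma\neq\alpha_j$. In type $\tB_n$ we have $2\leq i\leq n-1$, and take $\beta=\varepsilon_{i-1}+\varepsilon_i$; the roots above it are the $\varepsilon_a+\varepsilon_b$ with $a<b\leq i$. In type $\tG_2$ take the highest root $\beta=\omega_2$. In type $\tF_4$ the top of the root poset is the chain
\[
\omega_1>\omega_2-\omega_1>2\omega_3-\omega_2>\omega_4>\omega_3-\omega_4.
\]
For $i=1,2,3$ take its first, second and fifth element, respectively.
\end{proof}

\begin{rem}
The Gorenstein hypothesis in (2) is used in Proposition \ref{prop:bound}. We make no claim about degenerations to unobstructed complexes which are not Gorenstein.
\end{rem}

\section{Rigidity Results}

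\begin{thm}\label{thm:2}
Assume that $\KK$ has characteristic zero or that $G$ is simply laced. The Cox ring of $G/P_\Sigma$ is rigid if and only if no piece of its marked diagram is isomorphic to one of the following:
\begin{enumerate}[(i)]
\item $\tA_3\{2\}$, $\tB_n\{1\}$ $(n\geq2)$, $\tB_3\{3\}$, $\tD_n\{1\}$ $(n\geq4)$, $\tG_2\{1\}$;
\item $\tC_n\{2\}$ $(n\geq3)$, $\tF_4\{4\}$;
\item $\tA_n\{1,n\}$, $\tB_n\{1,n\}$, $\tC_n\{1,2\}$ $(n\geq2)$, $\tG_2\{1,2\}$.
\end{enumerate}
\end{thm}

In type $\tA$, this says that the sequence of dimensions of the successive quotients of the flag contains no consecutive terms $2,2$ or $1,m,1$. So $A(k,n)$ is rigid exactly when $k\geq2$ and $(k,n)\neq(2,5)$.

Our strategy is to reduce to the case that $T^1(A)$ has finite length, and then to push a class forward along the fibrations of $X$. Let $\E$ be the bundle on $X$ of torus invariant vector fields on $U$. It is an extension of the tangent bundle $\Theta_X$ by a trivial bundle. We write $\E(\lambda)=\E\otimes L_\lambda$.

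\begin{lemma}\label{lemma:t1}
Under the hypothesis of Theorem \ref{thm:2}:
\begin{enumerate}[(a)]
\item There is an $A$-linear injection $T^1(A)\to\bigoplus_\lambda H^1(X,\E(\lambda))$, which is bijective in degree $\lambda$ if all $\lambda_i\geq-1$.
\item $T^1(A)_\lambda=0$ for dominant $\lambda$.
\item If $\Sigma=\{i\}$ and $A$ has a non-zero derivation of negative degree, then $X$ is a projective space.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Y^\circ$ be the union of the orbits of codimension at most two. It is smooth and $Y$ is Cohen-Macaulay, so $T^1(A)=H^1(Y^\circ,\Theta)$ \cite{Sch}. By \eqref{eqn:local}, each component of $Y^\circ\setminus U$ is locally the origin in a factor $\Aff^2$ with coordinates of degree $\omega_i$, for some $i$. The local cohomology of $\Theta$ along it is concentrated in cohomological degree two and in degrees with $\lambda_i\leq-2$. Restricting to $U$ proves (a).

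In characteristic zero, (b) follows from $H^1(X,\Theta_X\otimes L_\lambda)=0$ \cite[Theorem 2.2]{Bro}. If $G$ is simply laced, the pullback of $\E(\lambda)$ to $G/B$ is filtered by copies of $L_\lambda$ and bundles $L_{\lambda+\gamma}$ with $\gamma$ a positive root. All these weights have coefficients at least $-1$.

Derivations of negative degree are constant vector fields. They form a $G$-submodule $V'\subset A_1^*$ contained in each tangent space of $U$. In characteristic zero, $V'\neq0$ forces $V'=A_1^*=Y$. If $G$ is simply laced, let $-\nu$ be an antidominant weight of $V'$. It occurs in the tangent space at the highest weight vector, so $\omega_i+\nu$ is a dominant root, namely the highest root $\theta$. Unless $X$ is a projective space, this gives $\omega_i=\theta$ and $\nu=0$. Then $V'$ is spanned by the coroot of $\theta$ in the adjoint representation, which is not invariant.
\end{proof}

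\begin{proof}[Proof of Theorem \ref{thm:2}]
By \eqref{eqn:local}, $A$ is not rigid if some piece is not, and $T^1(A)$ has finite length if all proper pieces are rigid. So we must show that the listed diagrams are not rigid, and that a diagram is listed if $T^1(A)$ is non-zero of finite length. Assume the latter, and choose $\lambda$ with $T^1(A)_\lambda\neq0$.

Suppose first that $\Sigma=\{i\}$, so that $X$ is not a projective space. Since $J$ is generated by quadrics, $\lambda=-m\omega_i$ with $m\in\{1,2\}$, and $H^1(X,\Theta_X\otimes L_\lambda)\neq0$. Filter $\Theta_X$ by the coefficient of $\alpha_i$. The quotients are irreducible, and minuscule for the Levi subgroup if $G$ is simply laced. They are thus direct images from $G/B$ of bundles $L_\beta$, for distinct roots $\beta$. By Bott's rule, one of the weights
\[
\nu=s_i\cdot(\beta+\lambda)=s_i\beta-m\omega_i+(m-1)\alpha_i
\]
is dominant. If $m=2$, then $\nu+(2\omega_i-\alpha_i)$ is a dominant root whose support contains all neighbors of $i$. Inspecting the dominant roots leaves the diagrams in (i). If $m=1$, then $\nu+\omega_i$ is a dominant root, so $\nu=0$ and $\omega_i$ is a root. If it is short, the diagram is in (i) or (ii). If it is the highest root, then $\Theta_X\otimes L_\lambda$ surjects onto $\CO_X$, and the kernel has $h^1\leq1$. By Lemma \ref{lemma:t1}(c) the section $1$ does not lift. Hence $H^1(X,\Theta_X\otimes L_\lambda)=0$, a contradiction.

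The diagrams in (i) give quadric cones, which are not rigid. In (ii) we have $A=\widetilde A/\ell\widetilde A$ for a linear form $\ell$, where $\widetilde A$ belongs to $\tA_{2n-1}\{2\}$ or $\tE_6\{1\}$. We have just seen that $\widetilde A$ is rigid. So $\Der(\widetilde A,A)$ is a quotient of $\Der(\widetilde A,\widetilde A)$ and vanishes in degree $-1$. The exact sequence $\Der(\widetilde A,A)\to A(1)\to T^1(A)$ gives $T^1(A)_{-1}\neq0$.

Now let $|\Sigma|\geq2$, and let $\pi\colon X\to G/P_{\Sigma'}$ be the projection for a non-empty $\Sigma'\subset\Sigma$. An element of $T^1(A)$ is killed by a power of each Pl\"ucker coordinate, so its class vanishes over each translate of the big cell. The Leray spectral sequence gives
\begin{equation}\label{eqn:leray}
H^1(G/P_{\Sigma'},\pi_*\E(\lambda))\neq0.
\end{equation}
Choose $i$ with $\lambda_i<0$ and take $\Sigma'=\Sigma\setminus\{i\}$. Local sections of $\pi_*\E(\lambda)$ are derivations of \eqref{eqn:local} of degree $\lambda$. By Lemma \ref{lemma:t1}(c), the piece containing $i$ is $\tA_l\{1\}$ or $\tC_l\{1\}$, and $\lambda_i=-1$. In particular, all coefficients of $\lambda$ are at least $-1$. Moreover,
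\[
\pi_*\E(\lambda)=(\pi_*L_{\omega_i})^*\otimes L_{\lambda+\omega_i}.
\]
This is the direct image from $G/B$ of $L_\mu$, where $\mu=\lambda+\beta$ and $\beta$ is the highest root of the piece. By Bott's rule, there is $j\in\Sigma'$ with $\mu_j\leq-2$ and $s_j\cdot\mu$ dominant. If $\Sigma\neq\{i,j\}$, then $\E(\lambda)$ has zero direct image on $G/P_{\Sigma\setminus\{i,j\}}$ because $\mu_j<0$, contradicting \eqref{eqn:leray}. So $\Sigma=\{i,j\}$.

Away from $j$, the weight $\mu$ has a single non-zero coefficient, equal to one. It sits at a node $i'$, which is the end opposite to $i$ for $\tA_l$, and is $i$ itself for $\tC_l$. Since $s_j\cdot\mu$ is dominant, $i'$ is the only neighbor of $j$ and $\langle\alpha_j,\alpha_{i'}^\vee\rangle=-1$. These are exactly the diagrams in (iii).

Conversely, for those diagrams take $\lambda=-\beta-\alpha_j$. It is supported on $\Sigma$, with $\lambda_i=-1$ and $\lambda_j\geq-1$. Then $H^1(G/B,L_{-\alpha_j})=\KK$ embeds in $H^1(X,\E(\lambda))=T^1(A)_\lambda$.
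\end{proof}

We turn to higher cotangent cohomology, where no assumption on the characteristic is needed.

\begin{thm}\label{thm:3}
Let $A$ satisfy the conditions of Theorem \ref{thm:1}, and suppose that $Y$ is a local complete intersection outside a closed set $Z$ of codimension $c\geq2$. Then $T^i(A)=0$ for $2\leq i<c$, and all associated primes of $T^c(A)$ have height $c$.
\end{thm}
\begin{proof}
Let $\mathbb L$ be the cotangent complex of $A$ over $S$, and put $D=R\Hom_A(\mathbb L[-1],A)$. Then $H^0(D)=N_A$, and for $j\geq1$ the module $H^j(D)=T^{j+1}(A)$ is supported on $Z$. Applying local cohomology to the triangle $N_A\to D\to\tau_{\geq1}D$ gives exact sequences
\[
H^{i-1}_Z(D)\to T^i(A)\to H^i_Z(N_A)\qquad(i\geq2).
\]
Since $A$ is Cohen-Macaulay, $R\Gamma_ZD=R\Hom_A(\mathbb L[-1],R\Gamma_ZA)$ has no cohomology below degree $c$. So $T^i(A)$ embeds in $H^i_Z(N_A)$ for $2\leq i\leq c$. Since $N_A$ is maximal Cohen-Macaulay, this module is zero for $i<c$, and for $i=c$ its associated primes have height $c$.
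\end{proof}

\begin{cor}\label{cor:sharp}
Let $2\leq k\leq n-3$ and $n\geq6$. Then
\[
T^i(A(k,n))=0\qquad\text{for }1\leq i\leq k(n-k-1).
\]
If $\KK$ has characteristic zero and $n\geq7$, the least $i\geq1$ with $T^i(A(k,n))\neq0$ is $2n-4$ for $k\in\{2,n-3\}$, and $k(n-k-1)+1$ otherwise.
\end{cor}
\begin{proof}
The proper pieces give a projective space and $G(k,n-1)$. So the singular locus is irreducible of codimension $c=k(n-k-1)+1$, and the transversal slice has as coordinate ring the Pl\"ucker algebra $A'=S'/J'$ of $G(k,n-1)$. The first claim follows from Theorems \ref{thm:2} and \ref{thm:3}. The latter also shows that $T^c(A(k,n))=0$ if and only if $T^c(A')=0$. In characteristic zero this holds exactly for $k\in\{2,n-3\}$, by \cite[Theorem 3.1]{CI16}.

For these $k$ we have $c=2n-5$, and it remains to show $T^{c+1}(A')\neq0$. As $A'$ is an isolated Gorenstein singularity of dimension $c$, we have $T^{c+1}(A')=\Ext^c_{A'}(J'/J'^2,A')$, which is dual to $H^0_\mfm(J'/J'^2)$. For $n\geq7$, the ideal $J'$ contains a $6\times6$ Pfaffian. This cubic is not in $J'^2$. Its partial derivatives lie in $J'$, so its class in $J'/J'^2$ is supported at the vertex.
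\end{proof}

\section{Geometric Results}\label{sec:geom}
The bundle $\Q^*$ on $G(k,n)$ has a projectivization $\PP(\Q^*)$ and a projective closure $\Proj A(k,n)$. For $k=2$, their hypersurfaces are studied in \cite[Theorem 6.5]{IT}, see also \cite[Corollary 9.9]{IMP}. Our vanishing result allows the codimension to grow with $n$.

\begin{thm}
Let $2\leq k\leq n-3$ and $n\geq6$. Let $W$ be cut out by a regular sequence of $l$ elements of $A(k,n)$, either homogeneous ones in $\Proj A(k,n)$ with $l<k(n-k-1)$, or bihomogeneous ones in $\PP(\Q^*)$ with $l\leq n-k-3$. Then every deformation of $W$ is a complete intersection in the same variety.
\end{thm}
\begin{proof}
By \cite[Lemma 6.6]{IT}, three conditions suffice: $T^i(A(k,n))=0$ for $1\leq i\leq l+1$; the ambient variety has $H^2(\CO)=0$; and the coordinate ring of $W$ has depth at least three along the irrelevant ideal. The first is Corollary \ref{cor:sharp}. The second holds because $\PP(\Q^*)$ is a flag variety and $A(k,n)$ is Cohen-Macaulay of dimension greater than three. For the third, the irrelevant ideal has height $(k+1)(n-k)+1$ in the first case and $n-k$ in the second, and each equation lowers the depth by at most one.
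\end{proof}

\end{document}
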